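# Consensus and Market Clearing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayesian agents with a common prior must agree if a sum of strictly increasing functions of their expectations is common knowledge. They need not agree if the commonly known statistic is merely increasing. I determine which statistics force agreement. A continuous and strictly increasing statistic does so for all random variables if and only if it is, after relabeling its values, a market-clearing price. Any other such statistic has a value at which common knowledge excludes no profile of opinions consistent with that value. I also characterize the statistics that force agreement about events which the agents' pooled information leaves uncertain, and show that this class is strictly larger.

## 1. Introduction

How much must people learn about each other's opinions before they are forced to agree? Aumann (1976) showed that common knowledge of every individual posterior is enough. In markets and polls, however, the public sees only one number that summarizes the opinions $x_1,\dots,x_n$. McKelvey and Page (1986) proved that common knowledge of such a number still implies consensus, provided the statistic is *stochastically regular*. Nielsen et al. (1990) extended this from probabilities to expectations. By a theorem of Bergin and Brandenburger (1990), the statistics covered are the one-to-one transformations of

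$$\phi_1(x_1)+\dots+\phi_n(x_n),\qquad \phi_i \text{ strictly increasing}. \tag{1}$$

Strict monotonicity alone does not suffice (see Bergin, 2001). This leaves the question of which statistics guarantee consensus. To my knowledge, no necessary and sufficient condition has been available. The following example shows that (1) is not the dividing line.

**Example 1** (Two Polls). Three agents report their expectations of a random variable. The first poll publishes the number $c$ that solves

$$2\sum_i (x_i-c)_+=\sum_i (c-x_i)_+ ,$$

where $z_+=\max\{z,0\}$. This statistic is not stochastically regular: it equals $0$ at both $(0,0,0)$ and $(-2,1,0)$, but it equals $3$ at $(0,0,6)$ and $11/4$ at $(-2,1,6)$. The second poll publishes

$$\tfrac14\min(x)+\tfrac12\operatorname{median}(x)+\tfrac14\max(x).$$

Both statistics are symmetric, piecewise linear and strictly increasing. By the results below, common knowledge of the first always implies consensus. For the second, *every* profile in $\mathbb R^3$ occurs in some information structure in which the poll is common knowledge.

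The first poll differs from the second in being a price. It clears a market in which an agent buys $2(x_i-c)$ units when her expectation is above $c$ and sells $c-x_i$ units when it is below. In general, I call a statistic $\Phi$ *market-clearing* if

$$\sum_{i=1}^n D_i\big(x_i,\Phi(x)\big)=0\quad\text{for every profile }x, \tag{2}$$

for some demand functions such that $D_i(s,c)$ has the sign of $s-c$. That such a statistic guarantees consensus follows from a familiar no-trade calculation.

My main result is the converse. Under a regularity condition that covers all continuous and strictly increasing statistics, only market-clearing statistics guarantee consensus (Theorem 3.1). No market is assumed, and the demands are determined by the statistic up to a common factor at each price. For symmetric statistics, weak monotonicity is enough (Theorem 3.2). Moreover, failure is total when it occurs: at each value of a regular statistic, common knowledge either forces agreement or permits every profile that yields this value (Theorem 3.3).

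I draw two further conclusions. The first is an explicit formula for the statistics that guarantee consensus and do not depend on the origin or unit of measurement (Proposition 3.2). The second concerns probabilities of events, where market clearing is replaced by a pair of inequalities (Theorem 4.1). That characterization is exact for events left uncertain by the pooled information. For arbitrary events, the weak inequalities are necessary and the strict ones are sufficient, and I do not resolve the borderline between them.

### 1.1 Literature Review

**Agreement and Aggregate Information.** Geanakoplos and Polemarchakis (1982) showed that repeated announcement of posteriors ends in agreement, and McKelvey and Page (1986) studied the same process for an aggregate. Wakker (1992) related condition (1) to multiattribute utility theory. Nielsen (1995) treated random vectors, and DeMarzo and Skiadas (1998) studied related questions for rational expectations equilibria. Bergin (2001) allowed any strictly monotone statistic and recovered consensus by restricting the information structure. I leave the information structure free and characterize the statistic. Pawlowitsch, Schrott and Toneian (2026) relax common knowledge itself, which is a separate direction.

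**No Trade and Feasible Beliefs.** The sufficiency half of my results uses the argument of Milgrom and Stokey (1982), Tirole (1982) and Nielsen et al. (1990), and I claim no novelty for it. The duality between common priors and the absence of trade is due to Morris (1994); see also Samet (1998). Dawid, DeGroot and Mortera (1995), Arieli et al. (2021) and Morris (2020) characterize the feasibility of a *given* joint distribution of posteriors, and Lemma A.3 is a finite version of this duality. The trades it supplies depend on the distribution, and may require an optimist to sell. The new step is to obtain one set of demands that works on an entire level set and has the correct strict sign at every report.

**Implicit Means.** Equations of the form (2) define M-estimators (Huber, 1964), deviation means (Daróczy, 1972) and expectiles (Newey and Powell, 1987). Barczy and Páles (2024) axiomatize such estimators when the sample size varies, whereas the number of agents is fixed here. My use of a third agent to compare the other two, and the uniqueness argument in Appendix B.2, adapt standard ideas from additive measurement (Debreu, 1960).

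Section 2 describes the model. Section 3 states the characterizations, Section 4 turns to events, and Section 5 examines the assumptions. Proofs are in the appendices.

## 2. Setup

There is a set $N=\{1,\dots,n\}$ of agents, with $n\ge3$. They estimate a variable with values in a nonempty open interval $I\subseteq\mathbb R$. A *profile* is a vector $x\in I^n$. I write $\mathbf 1$ for the vector of ones and $e_i$ for the $i$-th unit vector.

**Definition 2.1.** An *information structure* consists of a finite set $\Omega$, a full-support prior on $\Omega$, a partition $\Pi_i$ of $\Omega$ for each agent, and a variable $\theta:\Omega\to I$. Agent $i$'s *report* is $X_i=\mathbb E[\theta\mid\Pi_i]$, and $X=(X_1,\dots,X_n)$.

An event is *public* if it is a union of cells of $\Pi_i$ for every $i$. A *statistic* is a function $\Phi:I^n\to I$. It is *common knowledge at* $\omega$ if $\Phi(X)$ is constant on some public event containing $\omega$.

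**Definition 2.2.** A profile $x$ is *sustainable* if, in some information structure, there is a state $\omega$ at which $X(\omega)=x$ and $\Phi$ is common knowledge. The statistic *guarantees consensus* if every sustainable profile is constant.

Constant profiles are always sustainable, since $\theta$ may be constant.

The definition has an equivalent dynamic form. Suppose $\Phi(X)$ is announced, the agents refine their partitions, and the procedure is repeated. The partitions stop changing after finitely many rounds, and they stop exactly when $\Phi$ is common knowledge at every state. Also, any public event can be taken as a state space in its own right. Hence $\Phi$ guarantees consensus if and only if this procedure always ends in agreement.

**Assumption 1** (Regularity). A statistic is *regular* if it has the following properties.

1. (Continuity) $\Phi$ is continuous.
2. (Unanimity) $\Phi(c\mathbf 1)=c$ for every $c\in I$.
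3. (Responsiveness) Let $x_i=c$, and obtain $x'$ from $x$ by replacing $x_i$ with $s$. If $\Phi(x)\ge c$ and $s>c$, then $\Phi(x')>c$. If $\Phi(x)\le c$ and $s<c$, then $\Phi(x')<c$.

Let $F:I^n\to\mathbb R$ be any continuous function that is strictly increasing in each argument. Composing $F$ with the inverse of $c\mapsto F(c\mathbf 1)$ gives a regular statistic with the same level sets, so Assumption 1 covers all such functions. It also admits statistics that are not monotone, such as $\sum_i x_i^2/\sum_i x_i$ on $(0,\infty)$.

I call $\Phi$ *monotone* if it is nondecreasing in each argument, and *anonymous* if it is invariant under permutations of the agents. Let

$$S(c)=\{x\in I^n:\Phi(x)=c\},\qquad J_i(c)=\{x_i:x\in S(c)\}.$$

Thus $J_i(c)$ is the set of reports of agent $i$ that are compatible with the value $c$.

## 3. Statistics That Guarantee Consensus

Section 3.1 defines market clearing and shows that the demands are identified. Section 3.2 begins with real-valued variables and then gives the general theorem, which is the one proved first in the appendix.

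### 3.1 Defining Market Clearing

**Definition 3.1.** A *demand system* is a family of functions $D_i:I\times I\to\mathbb R$, $i\in N$, with $\operatorname{sgn}D_i(s,c)=\operatorname{sgn}(s-c)$. A statistic is *market-clearing* if (2) holds for some demand system.

Statistics of the form (1) correspond to the special case $D_i(s,c)=\phi_i(s)-\phi_i(c)$. The definition imposes neither continuity nor monotonicity on demand. For monotone statistics, both properties hold automatically in the agent's report.

**Proposition 3.1.** *Let $\Phi$ be regular and market-clearing, and fix $c\in I$.*

1. *The functions $D_i(\cdot,c)$ are unique on the sets $J_i(c)$, up to one positive factor common to all agents.*
2. *If $\Phi$ is monotone, then $D_i(\cdot,c)$ is continuous and nondecreasing on $J_i(c)$.*
3. *If $\Phi$ is strictly increasing, then so is $D_i(\cdot,c)$ on $J_i(c)$, and*
$$S(c)=\Big\{x\in\prod_iJ_i(c):\sum_iD_i(x_i,c)=0\Big\}.$$

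### 3.2 Consensus and Market Clearing

#### 3.2.1 Real-Valued Variables

**Theorem 3.1.** *Let $I=\mathbb R$. A regular statistic guarantees consensus if and only if it is market-clearing.*

For a strictly increasing statistic, consensus therefore requires additive separability, but only one level set at a time. Condition (1) asks in addition that the same functions serve for all levels, and this part is unnecessary.

#### 3.2.2 Anonymous Statistics

Medians and trimmed means violate Responsiveness. For anonymous and monotone statistics, that assumption can be omitted.

**Theorem 3.2.** *Let $I=\mathbb R$. A continuous, unanimous, monotone and anonymous statistic guarantees consensus if and only if it is market-clearing with $D_1=\dots=D_n$.*

#### 3.2.3 The General Case

When $I$ is bounded, exact clearing is more than is needed. Imagine a dealer who sells $a_i(x_i)$ units of a claim on $\theta$ to agent $i$, at that agent's own valuation $x_i$. If $\theta=t$, the dealer earns

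$$g_a(x,t)=\sum_{i\in N}a_i(x_i)(x_i-t).$$

**Theorem 3.3.** *Let $\Phi$ be regular and let $c\in I$. The following statements are equivalent:*

1. *the only sustainable profile in $S(c)$ is $c\mathbf 1$;*
2. *some profile in $S(c)$ is not sustainable;*
3. *there are functions $a_i:I\to\mathbb R$ with $\operatorname{sgn}a_i(s)=\operatorname{sgn}(s-c)$ such that*
$$g_a(x,t)\ge0\quad\text{for all }x\in S(c)\text{ and }t\in I. \tag{3}$$

When $I=\mathbb R$, a dealer who never loses must hold a zero net position, and (3) reduces to market clearing.

**Sketch of the Proof.** The substantive implication is from 2 to 3. If one profile is not sustainable, Farkas' lemma gives, for each finite part of $S(c)\times I$, trades that never lose there and that gain at this profile. I pass to a limit of these trades. The limit could be infinite at some reports and zero at others, and in either case it would not certify consensus.

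The two possibilities are excluded in the same way. In a profile in $S(c)$, the trades of the agents below $c$ bound the trades of the agents above $c$, and conversely. Finiteness therefore spreads from report to report, and so does vanishing. With three or more agents, any property that spreads in this way reaches every report once it holds at a single report other than $c$ (Lemma A.2). Hence the limit is finite everywhere and cannot vanish away from $c$. A doubling argument shows that it does vanish at $c$.

#### 3.2.4 Examples: Scale-Free Statistics

A statistic on $\mathbb R^n$ is *scale-free* if $\Phi(\lambda x+b\mathbf 1)=\lambda\Phi(x)+b$ for all $\lambda>0$ and $b\in\mathbb R$. A statistic *guarantees consensus on events* if Definition 2.2 is satisfied when $\theta$ is required to take values in $\{0,1\}$.

**Proposition 3.2.** *Let $\Phi$ be scale-free and satisfy the hypotheses of Theorem 3.1 or Theorem 3.2. The following statements are equivalent:*

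1. *$\Phi$ guarantees consensus;*
2. *$\Phi$ guarantees consensus on events;*
3. *there are $p>0$ and weights $\alpha_i,\beta_i>0$ such that $\Phi(x)$ is the unique solution $c$ of*
$$\sum_i\alpha_i(x_i-c)_+^{\,p}=\sum_i\beta_i(c-x_i)_+^{\,p}. \tag{4}$$

*In particular, the arithmetic mean is the only weighted average of the order statistics that guarantees consensus.*

The family (4) contains weighted means, expectiles, and the minimizers of $\sum_i|x_i-c|^q$ for $1<q<\infty$. The first poll in Example 1 belongs to it. The second does not, so it fails at some value $c$, and hence at every value by translation. Theorem 3.3 then shows that all profiles are sustainable.

## 4. Consensus about Events

This section returns to the setting of McKelvey and Page (1986), where $\theta$ is the indicator of an event $A$. Let $\Phi:[0,1]^n\to[0,1]$ be unanimous, and suppose its restriction to $(0,1)^n$ is regular. Call $A$ *unresolved* if its probability conditional on the common refinement of $\Pi_1,\dots,\Pi_n$ lies strictly between zero and one at every state.

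**Theorem 4.1.** *The statistic $\Phi$ guarantees consensus on unresolved events if and only if some demand system on $(0,1)$ satisfies*

$$\sum_iD_i\big(x_i,\Phi(x)\big)\,x_i\;\ge\;0\;\ge\;\sum_iD_i\big(x_i,\Phi(x)\big)(1-x_i) \tag{5}$$

*for every $x\in(0,1)^n$. If some demand system on $[0,1]$ satisfies both inequalities strictly at every nonconstant $x\in[0,1]^n$, then $\Phi$ guarantees consensus on all events.*

Condition (5) allows an imbalance of demand when the agents disagree. The next result shows that this enlarges the class of statistics. Let $\bar x$ be the mean of $x$ and let $V(x)=\frac1n\sum_i(x_i-\bar x)^2$.

**Proposition 4.1.** *The statistic $\Phi$ guarantees consensus on all events if, at every nonconstant profile,*

$$-\frac{V(x)}{1-\bar x}<\Phi(x)-\bar x<\frac{V(x)}{\bar x}. \tag{6}$$

*The statistic $\Phi^*(x)=\bar x+\frac1{4n}\min_i(x_i-\bar x)^2$ is continuous, strictly increasing and satisfies (6), but it is not market-clearing on $(0,1)$.*

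## 5. Discussion

This section considers the number of agents, Responsiveness, and the finiteness of the state space.

With two agents, the question has a trivial answer. If $\Phi$ is regular and $\Phi(x)=c$, then $x_1-c$ and $x_2-c$ have opposite signs or are both zero. The demands $D_i(s,c)=\operatorname{sgn}(s-c)$ therefore clear the market, and every regular statistic guarantees consensus.

Without anonymity, Responsiveness cannot be replaced by monotonicity. Let $\Phi(x)$ be the solution $c$ of

$$\min\{x_1-c,0\}+(x_2-c)+(x_3-c)=0.$$

This statistic is continuous, unanimous and monotone. On a public event where it equals $c$, identity (9) below gives $X_2=X_3=c$ and $X_1\ge c$. Since $X_1$ and $X_2$ have the same mean on that event, $X_1=c$ as well. Thus $\Phi$ guarantees consensus. It is not market-clearing, because $\Phi(1,0,0)=0$.

Finally, for monotone statistics of bounded real variables, testing on finite structures is enough.

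**Proposition 5.1.** *Let $I=\mathbb R$, and let $\Phi$ be regular and monotone and guarantee consensus. On an arbitrary probability space, let $\theta$ be bounded and let $X_i=\mathbb E[\theta\mid\mathcal F_i]$ for sub-$\sigma$-algebras $\mathcal F_i$. If $\Phi(X)$ is $\mathcal F_i$-measurable up to null sets for every $i$, then $X_1=\dots=X_n$ almost surely.*

## Appendix A. Proof of Theorem 3.3

Translate $I$ and $\Phi$ so that $c=0$, and write $S=S(0)$ and $J_i=J_i(0)$. For a profile $x$, let $x^+$ and $x^-$ have coordinates $\max\{x_i,0\}$ and $\min\{x_i,0\}$. Unanimity and Responsiveness imply two sign properties:

- **(P1)** $\Phi(se_i)$ has the sign of $s$.
- **(P2)** Let $x_i=0$. Then $\operatorname{sgn}\Phi(x+se_i)\ge\operatorname{sgn}\Phi(x)$ if $s>0$, and $\operatorname{sgn}\Phi(x+se_i)\le\operatorname{sgn}\Phi(x)$ if $s<0$.

Apart from one marked step in Appendix C, the proof uses only continuity, (P1) and (P2). The hypotheses are preserved when $\Phi(x)$ is replaced by $-\Phi(-x)$ and $I$ by $-I$. Each statement about positive reports therefore has a *mirror image* for negative reports.

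### Step 1: The Geometry of a Level Set

Say that agent $j\ne i$ *offsets* the report $s$ of agent $i$ if $se_i+ue_j\in S$ for some $u\in I$. By (P1) and (P2), $\operatorname{sgn}u=-\operatorname{sgn}s$.

**Lemma A.1.**

1. *For every $\varepsilon>0$ there is $\eta>0$ with the following property. If $y_j=0$ and $\|y\|_\infty\le\eta$, then $y+ue_j\in S$ for some $u$ with $|u|<\varepsilon$. In particular, all sufficiently small reports are offset by every other agent.*
2. *If $s\in J_i$ and $s>0$, then $se_i+y\in S$ for some nonzero $y\le0$ with $y_i=0$. Agent $i$ offsets each negative coordinate of $y$.*

*Proof.* For part 1, shrink $\varepsilon$ so that $\pm\varepsilon\in I$. By (P1) and continuity, $\Phi(y-\varepsilon e_j)<0<\Phi(y+\varepsilon e_j)$ for small $y$. Apply the intermediate value theorem.

For part 2, take $x\in S$ with $x_i=s$. By (P1) and (P2), $\Phi(se_i+x^-)\le0<\Phi(se_i)$. So $y=\lambda x^-$ works for some $\lambda\in(0,1]$. If $y_j<0$, then $\Phi(y_je_j)<0\le\Phi(se_i+y_je_j)$. Hence $s'e_i+y_je_j\in S$ for some $s'\in(0,s]$. ∎

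Consider families $L=(L_i)_{i\in N}$ with $0\in L_i\subseteq J_i$.

- $L$ is *closed* if the following rule and its mirror image hold: whenever $x\in S$ and $x_i\in L_i$ for all $i$ with $x_i<0$, then $x_i\in L_i$ for all $i$.
- $L$ is *weakly closed* if the same rule holds for profiles with exactly one positive coordinate, and its mirror image holds for profiles with exactly one negative coordinate.

**Lemma A.2.** *Each of the following conditions implies that $L_i=J_i$ for every $i$:*

1. *$L$ is weakly closed and every $L_i$ contains a neighborhood of $0$;*
2. *$L$ is closed and some $L_i$ contains a nonzero report.*

This lemma is proved in Appendix C.

### Step 2: Constructing the Trades

Assume statement 2 of the theorem, and fix an unsustainable $x^*\in S$. Necessarily $x^*\neq0$.

**Lemma A.3.** *For every finite $T\subseteq S\times I$ containing $(x^*,0)$, there are functions $a_i:J_i\to\mathbb R$ such that $g_a\ge0$ on $T$ and $g_a(x^*,0)>0$.*

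*Proof.* Take a vector space with one basis vector $\delta_{i,s}$ for each agent $i$ and each report $s$ of that agent appearing in $T$. Define

$$v(x,t)=\sum_i(x_i-t)\,\delta_{i,x_i}.$$

Suppose $-v(x^*,0)$ lies in the convex cone generated by $v(T)$. Then there is a probability distribution $m$ on $T$ with $m(x^*,0)>0$ and $\sum_T m(x,t)v(x,t)=0$.

Let $\Omega$ be the support of $m$, with prior $m$. Put $\theta(x,t)=t$, and let agent $i$ observe $x_i$. The vanishing of the coefficient of $\delta_{i,s}$ says that $\mathbb E[\theta\mid x_i=s]=s$. Thus $X(x,t)=x$ and $\Phi(X)=0$ on all of $\Omega$. This makes $x^*$ sustainable, a contradiction.

By Farkas' lemma, some linear functional is nonnegative on $v(T)$ and positive at $v(x^*,0)$. Let $a_i(s)$ be its value at $\delta_{i,s}$, and put $a_i(s)=0$ at the remaining reports. ∎

Write $\|a(0)\|=\sum_i|a_i(0)|$.

**Lemma A.4.** *For each $i$ and each nonzero $s\in J_i$, there are a finite set $T\subseteq S\times I$ and a constant $K\ge0$ such that $g_a\ge0$ on $T$ implies*

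$$\operatorname{sgn}(s)\,a_i(s)\ge-K\|a(0)\|.$$

*If some agent offsets $s$, one can take $K=1$.*

*Proof.* By symmetry, let $s>0$. If $se_i+ue_j\in S$, the inequality at this profile and $t=u<0$ reads

$$a_i(s)(s+|u|)+|u|\sum_{l\ne i,j}a_l(0)\ge0.$$

This gives the claim with $K=1$.

In general, take $y$ from Lemma A.1(2). By the mirror image of the case just proved, finitely many inequalities ensure $a_j(y_j)\le\|a(0)\|$ for all $j\ne i$. Since $I$ is open, there is $t\in I$ below every coordinate of $y$. The inequality at $(se_i+y,t)$ gives

$$a_i(s)(s-t)\ge-\sum_{j\ne i}a_j(y_j)(y_j-t)\ge-\|a(0)\|\sum_{j\ne i}(y_j-t).\qquad∎$$

**Lemma A.5.** *There are functions $a_i:J_i\to\mathbb R$, not all identically zero, such that $g_a\ge0$ on $S\times I$.*

*Proof.* For each $T$ in Lemma A.3, choose a solution $a^T$. Since $g_{a^T}(x^*,0)>0$, it can be scaled so that

$$\sum_i\big(|a_i^T(0)|+|a_i^T(x_i^*)|\big)=1. \tag{7}$$

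Direct the sets $T$ by inclusion. By Tychonoff's theorem, a subnet of $(a^T)$ converges pointwise to functions $a_i:J_i\to[-\infty,\infty]$, which also satisfy (7). By Lemma A.4, $a_i(s)>-\infty$ for $s>0$ and $a_i(s)<\infty$ for $s<0$.

Let $L_i$ be the set on which $a_i$ is finite. It contains $0$ and $x_i^*$. To see that $L$ is closed, take $x\in S$ whose negative coordinates lie in $L$, and choose $t\in I$ above every coordinate of $x$. Whenever $T$ contains $(x,t)$,

$$\sum_{i:\,x_i>0}a_i^T(x_i)(t-x_i)\le-\sum_{i:\,x_i\le0}a_i^T(x_i)(t-x_i). \tag{8}$$

The right side has a finite limit, and no term on the left tends to $-\infty$. Hence no term on the left tends to $+\infty$. The mirror image is proved in the same way.

Since $x^*\ne0$, Lemma A.2(2) gives $L_i=J_i$ for all $i$. The inequalities $g_{a^T}\ge0$ now pass to the limit. ∎

### Step 3: The Signs of the Trades

**Lemma A.6.** *Suppose the functions $a_i:J_i\to\mathbb R$ satisfy $g_a\ge0$ on $S\times I$. Then each $a_i$ is continuous at $0$, and $a_i(0)=0$.*

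*Proof.* I first show that $a_i$ is bounded near $0$. Choose $\varepsilon>0$ such that $[-2\varepsilon,2\varepsilon]\subset I$ and all reports in $[-\varepsilon,\varepsilon]$ can be offset. Take $\eta\le\varepsilon$ from Lemma A.1(1), and let $i,j,l$ be distinct.

For small $s>0$ we have $\Phi(se_i-\eta e_j)<0$. Hence $se_i-\eta e_j+re_l\in S$ for some $r\in(0,\varepsilon)$. By Lemma A.4, both $a_i(s)$ and $a_l(r)$ are at least $-\|a(0)\|$. The inequality at this profile and $t=2\varepsilon$ then gives

$$a_i(s)(2\varepsilon-s)\le4\varepsilon\|a(0)\|+3\varepsilon|a_j(-\eta)|.$$

So $a_i$ is bounded on a right neighborhood of $0$, and by symmetry on a left neighborhood.

Next, let $x^m\to0$ in $S$. For $t=\pm\varepsilon$, we have $t\sum_ia_i(x_i^m)\le\sum_ia_i(x_i^m)x_i^m$, and the right side tends to zero. Hence $\sum_ia_i(x_i^m)\to0$. In particular $\sum_ia_i(0)=0$. Setting $b_i=a_i-a_i(0)$, we obtain

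$$\sum_ib_i(x_i^m)\to0\quad\text{whenever }x^m\to0\text{ in }S.$$

Let $M=\max_i\limsup_{s\to0}|b_i(s)|$, which is finite. Choose $i$ and $s_m\to0$ with $b_i(s_m)\to\gamma$ and $|\gamma|=M$. Let $j,l$ be two other agents. For large $m$, Lemma A.1(1) successively provides $u_m,r_m,w_m\to0$ such that $S$ contains

$$s_me_i+u_me_j,\qquad u_me_j+r_me_l,\qquad s_me_i+w_me_j+r_me_l.$$

These three sequences give, in order, $b_j(u_m)\to-\gamma$, $b_l(r_m)\to\gamma$ and $b_j(w_m)\to-2\gamma$. Thus $2M\le M$, so $M=0$. This proves continuity at $0$.

Finally, suppose the numbers $a_i(0)$ are not all zero. They sum to zero, so $a_i(0)<0<a_j(0)$ for some $i,j$. Take $se_i+ue_j\in S$ with $s>0>u$ sufficiently small. By continuity at $0$,

$$g_a(se_i+ue_j,0)=a_i(s)s+a_j(u)u<0,$$

a contradiction. ∎

Now take $a$ from Lemma A.5. Lemmas A.4 and A.6 give $a_i(0)=0$ and $s\,a_i(s)\ge0$ on $J_i$. Let $Z_i=\{s\in J_i:a_i(s)=0\}$.

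The family $Z$ is closed. Indeed, write (8) for $a$. If the negative coordinates of $x$ lie in $Z$, the right side is zero, while every term on the left is nonnegative. So all these terms vanish. The mirror image is the same.

If some $Z_i$ contained a nonzero report, Lemma A.2(2) would make $a$ identically zero. Hence $\operatorname{sgn}a_i(s)=\operatorname{sgn}s$ on $J_i$. Setting $a_i(s)=s$ outside $J_i$ establishes statement 3.

### Step 4: The Remaining Implications

Assume statement 3. For nonzero $x\in S$, the function $g_a(x,\cdot)$ is affine, nonnegative on the open interval $I$, and positive at $0$. It is therefore positive on all of $I$.

Let $E$ be a public event on which $\Phi(X)=0$. The variable $1_E\,a_i(X_i)$ is constant on the cells of $\Pi_i$, so

$$\mathbb E\big[1_E\,g_a(X,\theta)\big]=\sum_i\mathbb E\big[1_E\,a_i(X_i)(X_i-\theta)\big]=0. \tag{9}$$

It follows that $X=0$ on $E$, which is statement 1. This argument does not use regularity.

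Statement 1 implies statement 2 because $S$ contains nonzero profiles, by Lemma A.1(1). ∎

## Appendix B. Proofs for Sections 3, 4 and 5

### B.1 Proof of Theorem 3.1

If $\Phi$ guarantees consensus, apply Theorem 3.3 at each $c$, and let $D_i(\cdot,c)$ be the resulting function $a_i$. An affine function of $t$ that is nonnegative on $\mathbb R$ has zero slope. So (3) gives $\sum_ia_i(x_i)=0$ on $S(c)$, which is (2).

Conversely, if (2) holds, then $a_i=D_i(\cdot,c)$ satisfies $g_a(x,t)=\sum_ia_i(x_i)(x_i-c)\ge0$ on $S(c)\times I$. Step 4 of Appendix A applies. ∎

### B.2 Proof of Proposition 3.1

Normalize $c=0$ and write $D_i(s)=D_i(s,0)$. As in B.1, $g_D\ge0$ on $S\times I$. By Lemma A.6, each $D_i$ is continuous at $0$.

Let $O_{ij}$ be the set of reports of agent $i$ that agent $j$ offsets. Take $s\in O_{ij}$, with $se_i+ue_j\in S$, and let $l$ be a third agent. For small $\varepsilon>0$, Responsiveness gives

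$$\Phi(se_i+ue_j-\varepsilon e_l)<0<\Phi(se_i+ue_j+\varepsilon e_l).$$

So for every $s'$ close enough to $s$, there is $r$ with $|r|<\varepsilon$ and $s'e_i+ue_j+re_l\in S$. Market clearing gives

$$D_i(s')-D_i(s)=-D_l(r). \tag{10}$$

Hence $D_i$ is continuous at every point of $O_{ij}$, and in particular on a neighborhood of $0$.

*Part 1.* Let $D'$ be another clearing system. Suppose $s,s'$ are small and $D_i(s)=D_i(s')$. By Lemma A.1(1), there are $u,r$ such that $se_i+ue_j$ and $s'e_i+ue_j+re_l$ lie in $S$. Then $D_l(r)=0$, so $r=0$, and therefore $D_i'(s)=D_i'(s')$.

Thus $D_i'=f_i\circ D_i$ on some interval $[-\delta,\delta]$ on which both systems are continuous. The function $f_i$ is bounded, satisfies $f_i(0)=0$, and is defined on $D_i([-\delta,\delta])$, which is a neighborhood of $0$.

Take $\eta\le\delta$ from Lemma A.1(1) with $\varepsilon=\delta$. All sufficiently small $z,z'$ can be written as $z=D_i(s)$ and $z'=D_j(u)$ with $|s|,|u|\le\eta$. Completing $se_i+ue_j$ to a point of $S$ with a report of agent $l$ gives

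$$f_i(z)+f_j(z')+f_l(-z-z')=0$$

for all distinct $i,j,l$. Setting $z'=0$ shows that near $0$ all the $f_i$ equal one odd function $f$. The equation then says that $f$ is locally additive. Since $f$ is bounded, $f(z)=\kappa z$ near $0$, and $\kappa>0$ by the sign condition.

The sets $\{s\in J_i:D_i'(s)=\kappa D_i(s)\}$ form a weakly closed family and contain neighborhoods of $0$. Lemma A.2(1) completes the proof of part 1.

*Part 2.* By monotonicity and the intermediate value theorem, $O_{ij}$ is an interval containing $0$. In (10) we can choose $r$ with $r(s'-s)\le0$. So at each $s\in O_{ij}$ we have $(D_i(s')-D_i(s))(s'-s)\ge0$ for all nearby $s'$. It follows that $D_i$ is nondecreasing on $O_{ij}$.

Now let $s\in J_i$ be positive, and take $y$ from Lemma A.1(2). Since $\lambda y_j\in O_{ji}$ for $\lambda\in[0,1]$, the function

$$G(\lambda)=-\sum_{j\ne i}D_j(\lambda y_j)$$

is continuous and nondecreasing on $[0,1]$. Say that $s'\in[0,s]$ and $\lambda\in[0,1]$ are *matched* if $s'e_i+\lambda y\in S$. In that case $D_i(s')=G(\lambda)$.

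By monotonicity and the intermediate value theorem, every $s'$ and every $\lambda$ has a match. Moreover, if $s'$ is matched with $\lambda'$ and $0\le s''<s'$, then $s''$ is matched with some $\lambda''\le\lambda'$. Hence $[0,s]\subseteq J_i$, and $D_i$ is nondecreasing on $[0,s]$ with range $G([0,1])$. This range is an interval, so $D_i$ is continuous on $[0,s]$. Negative reports are symmetric.

*Part 3.* If $\Phi$ is strictly increasing, then $r\ne0$ in (10) whenever $s'\ne s$. So each $D_i$ is strictly increasing on $O_{ij}$, and $G$ is strictly increasing. Also $\lambda''<\lambda'$ above. Hence $D_i$ is strictly increasing on $J_i$.

Let $x\in\prod_iJ_i$ with $\Phi(x)>0$. Then $x^+\neq0$, and $x^-+\lambda x^+\in S$ for some $\lambda\in[0,1)$. Therefore $\sum_iD_i(x_i)>0$. The case $\Phi(x)<0$ is symmetric. ∎

### B.3 Proof of Theorem 3.2

Sufficiency follows as in B.1. For necessity, suppose $\Phi$ guarantees consensus, and normalize $c=0$. Monotonicity gives (P2).

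If (P1) fails, then for some $s\ne0$ we have $se_i\in S$ for every $i$. Take equally likely states $0,1,\dots,n$, with $\theta(0)=-(n-1)s$ and $\theta(i)=s$ for $i\ge1$. Let agent $i$ learn only whether the state is $i$. Then $X(0)=0$ and $X(i)=se_i$, so $\Phi(X)$ is constant although the agents disagree. Hence (P1) holds.

In Lemma A.3 we may take $a_1=\dots=a_n$. To do so, enlarge $T$ to be invariant under permutations of the agents, and average the solution over these permutations. The families $L$ and $Z$ in Appendix A then do not depend on $i$.

It remains to replace the marked step of Appendix C for such families. In the notation used there, $\ell_i=\ell$ and $h_i=h$ for all $i$. If $B^+$ and $B^-$ are both nonempty, then (11) and (12) give

$$\Phi(h,\ell,\dots,\ell)\ge0\ge\Phi(h,\dots,h,\ell).$$

By monotonicity, both values are zero.

Take $2n$ equally likely states, labeled by the permutations of these two profiles, and let agent $i$ observe the $i$-th coordinate. Set

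$$\theta=t_0:=\ell-\frac{h-\ell}{n-2}\quad\text{and}\quad\theta=t_1:=h+\frac{h-\ell}{n-2}$$

on permutations of the first and second profile, respectively. An agent who observes $h$ reports $(t_0+(n-1)t_1)/n=h$. An agent who observes $\ell$ reports $((n-1)t_0+t_1)/n=\ell$. Again $\Phi(X)$ is constant although the agents disagree, a contradiction.

The conclusion of the marked step therefore holds. Appendix A and B.1 now yield a clearing system with identical demands. ∎

### B.4 Proof of Proposition 3.2

Statement 3 implies statement 1 by B.1, and statement 1 contains statement 2.

To see that 2 implies 1, suppose consensus fails in some structure. Since $\Phi$ is scale-free, we may rescale $\theta$ so that it lies in $(0,1)$. Split each state $\omega$ into two states that no agent can distinguish, with conditional probabilities $\theta(\omega)$ and $1-\theta(\omega)$. Let $A$ consist of the states of the first kind. The agents' posterior probabilities of $A$ equal their former reports, so consensus fails on an event.

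Now assume statement 1. Then $\Phi$ is market-clearing. It is also regular under the hypotheses of Theorem 3.2. Indeed, by monotonicity, a failure of Responsiveness would give $\Phi(x)=\Phi(x')=c$, and so $D_i(s,c)=0$ with $s\ne c$.

By scaling, $J_i(0)=\mathbb R$. For $\lambda>0$, the functions $s\mapsto D_i(\lambda s,0)$ also clear the market on $S(0)$. Proposition 3.1(1) gives

$$D_i(\lambda s,0)=\kappa(\lambda)D_i(s,0)\quad\text{for all }i\text{ and }s.$$

The positive function $\kappa$ is multiplicative, and $\kappa(\lambda)\to0$ as $\lambda\to0$ by Lemma A.6. Hence $\kappa(\lambda)=\lambda^p$ for some $p>0$. Put $\alpha_i=D_i(1,0)$ and $\beta_i=-D_i(-1,0)$. Since $x-\Phi(x)\mathbf 1\in S(0)$, the value $\Phi(x)$ solves (4). The solution is unique because the left side minus the right side is strictly decreasing in $c$.

For the last claim, let $\Phi$ put weight $w_k\geq0$ on the $k$-th lowest report, and suppose it guarantees consensus. By (P1), $w_1,w_n>0$. By Theorem 3.2, (4) holds with $\alpha_i=\alpha$ and $\beta_i=\beta$.

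The profiles with $x_1<0<x_2<\dots<x_n$ and $w\cdot x=0$ form a nonempty open subset of a hyperplane. The function $\alpha\sum_{k\ge2}x_k^p-\beta|x_1|^p$ vanishes on this set, so its gradient there is proportional to $w$. The ratio $x_2/x_3$ can vary, which forces $p=1$ and then $w_2=\dots=w_n$. Symmetrically, $w_1=\dots=w_{n-1}$. Since $n\ge3$, all weights are equal. ∎

### B.5 Proof of Theorem 4.1

If $A$ is unresolved, its probability conditional on the common refinement of the partitions is a $(0,1)$-valued variable that generates the same reports as $1_A$. Conversely, the splitting in B.4 turns every $(0,1)$-valued variable into an unresolved event. Consensus on unresolved events is therefore the same as consensus with $I=(0,1)$.

Since $g_a$ is affine in $t$, condition (3) is equivalent to $g_a(x,0)\ge0$ and $g_a(x,1)\ge0$. These are the inequalities (5), so Theorem 3.3 gives the first claim.

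For the second claim, let $a_i=D_i(\cdot,c)$ and $t\in\{0,1\}$. Among profiles with $\Phi(x)=c$, the profit $g_a(x,t)$ is positive if $x$ is nonconstant and zero otherwise. Identity (9) gives consensus. ∎

### B.6 Proof of Proposition 4.1

For $D_i(s,c)=s-c$, the strict form of (5) is

$$\frac{\sum_ix_i(1-x_i)}{\sum_i(1-x_i)}<\Phi(x)<\frac{\sum_ix_i^2}{\sum_ix_i},$$

which is (6). Theorem 4.1 gives the first claim.

The statistic $\Phi^*$ is continuous and unanimous. It satisfies (6) because $0\le\Phi^*(x)-\bar x\le V(x)/(4n)$. Raising one report by $d$ raises $\bar x$ by $d/n$ and changes each $(x_i-\bar x)^2$ by at most $2d$. So $\Phi^*$ rises by at least $d/(2n)$, and it is strictly increasing.

Suppose $\Phi^*$ is market-clearing on $(0,1)$, and write $D_i=D_i(\cdot,\tfrac12)$. Since $n\ge3$, the set $S(\tfrac12)$ contains $\tfrac12\mathbf 1+s(e_i-e_j)$ for all $i\ne j$ and $|s|<\tfrac12$. Hence $J_i(\tfrac12)=(0,1)$ and $D_i(\tfrac12+s)=-D_j(\tfrac12-s)$. Using a third agent, we see that the $D_i$ coincide and are odd about $\tfrac12$. By Proposition 3.1(3), $S(\tfrac12)$ is invariant under $x\mapsto\mathbf 1-x$.

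Take a nearly constant profile in which no report equals the mean. Adding a constant to all reports gives such a profile $x$ in $S(\tfrac12)$. Then $\bar x<\tfrac12$, so $\Phi^*(\mathbf 1-x)\ge1-\bar x>\tfrac12$. This contradicts the invariance. ∎

### B.7 Proof of Proposition 5.1

Let $|\theta|\le M$ and $C=\Phi(X)$. Let $\nu_c$ be a regular conditional law of $(X,\theta)$ given $C=c$. For every bounded Borel function $\varphi$ and integer $k\ge0$, the measurability assumption gives

$$\mathbb E\big[\varphi(C)X_i^k(X_i-\theta)\big]=0.$$

So for almost every $c$, the measure $\nu_c$ is concentrated on the compact set $(S(c)\cap[-M,M]^n)\times[-M,M]$, and $\int x_i^k(x_i-t)\,d\nu_c=0$ for all $i$ and $k$.

Take $D$ from Theorem 3.1. By Proposition 3.1(2), $D_i(\cdot,c)$ is continuous on the $i$-th projection of this compact set. Polynomial approximation gives $\int D_i(x_i,c)(x_i-t)\,d\nu_c=0$. Summing over $i$ and using (2),

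$$\int\sum_iD_i(x_i,c)(x_i-c)\,d\nu_c=0.$$

The integrand is positive unless $x=c\mathbf 1$, where it is zero. Hence $X=C\mathbf 1$ almost surely. ∎

## Appendix C. Proof of Lemma A.2

*Part 1.* Let $U_i$ be the largest interval in $L_i$ that contains $0$. Put $\ell_i=\inf U_i<0$ and $h_i=\sup U_i>0$, and define

$$B^+=\{i:h_i<\sup I\},\qquad B^-=\{i:\ell_i>\inf I\}.$$

Suppose $s\in I\setminus L_i$ is positive, and $y\le0$ satisfies $y_i=0$ and $y_l\in U_l$ for all $l$. I claim that $\Phi(se_i+y)>0$. Otherwise, (P1) and the intermediate value theorem give $se_i+\lambda y\in S$ for some $\lambda\in(0,1]$. Weak closedness would then give $s\in L_i$.

If $i\in B^+$, then $h_i\in I$. By maximality of $U_i$, every neighborhood of $h_i$ contains a point outside $L_i$. Passing to the limit in the claim, we obtain, for $y\in I^n$,

$$\Phi(h_ie_i+y)\ge0\quad\text{if }i\in B^+,\ y_i=0,\text{ and }\ell_l\le y_l\le0\text{ for all }l. \tag{11}$$

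The mirror image is

$$\Phi(\ell_je_j+y)\le0\quad\text{if }j\in B^-,\ y_j=0,\text{ and }0\le y_l\le h_l\text{ for all }l. \tag{12}$$

**Marked step.** *There are no distinct agents $i\in B^+$ and $j\in B^-$.* If there were, take a third agent $l$ and a small $\varepsilon>0$. By (11) and (12),

$$\Phi(h_ie_i+\ell_je_j-\varepsilon e_l)\ge0\ge\Phi(h_ie_i+\ell_je_j),$$

which contradicts Responsiveness.

Now let $s\in J_i$ be positive. If $i\notin B^+$, then $s\in U_i\subseteq L_i$. If $i\in B^+$, the marked step shows that, for every $j\ne i$, the set $L_j$ contains all negative points of $I$. Lemma A.1(2) and weak closedness then give $s\in L_i$. Negative reports are symmetric, so $L_i=J_i$.

*Part 2.* I first prove the following claim.

> Let $s\in L_i$ be nonzero and offset by agent $j$, and let $l\notin\{i,j\}$. Then $L_l$ contains every sufficiently small report whose sign is opposite to that of $s$.

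By symmetry, let $s>0$ and $se_i+ue_j\in S$, so that $u<0$. For small $r<0$, continuity, (P1) and (P2) give

$$\Phi(se_i+re_l)>0\ge\Phi(se_i+re_l+ue_j).$$

Hence $se_i+re_l+u'e_j\in S$ for some $u'\in[u,0)$. The only positive coordinate of this profile is $s\in L_i$. Since $L$ is closed, $r\in L_l$. This proves the claim.

By hypothesis, some $L_i$ contains a nonzero report $s$, say $s>0$. Take $y$ from Lemma A.1(2), and choose $j$ with $y_j<0$. Closedness gives $y_j\in L_j$, and agent $i$ offsets $y_j$. By the claim, some $L_l$ contains a right neighborhood of $0$.

Small reports are offset by every other agent, and $n\ge3$. So the claim shows that if one agent's set contains a one-sided neighborhood of $0$, then every other agent's set contains a neighborhood on the opposite side. Apply this three times, starting from agent $l$:

1. all agents other than $l$ obtain a left neighborhood;
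2. since there are at least two such agents, all agents obtain a right neighborhood;
3. all agents then obtain a left neighborhood.

Thus every $L_i$ contains a neighborhood of $0$. A closed family is weakly closed, so part 1 gives $L_i=J_i$ for all $i$. ∎
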